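\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Klein bottles, delta invariants and Upsilon]{Floer homology of $3$-manifolds containing a Klein bottle and a Seiberg--Witten formula for Upsilon}
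\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the absolutely graded Heegaard Floer homology of every rational homology $3$-sphere containing a Klein bottle, in terms of a knot in a Dehn filling of the complement. Half of the spin$^c$-structures give the Floer homology of the filling and the other half give the unoriented knot Floer homology of the knot. This extends the formula of Baraglia and Hekmati for Seifert manifolds over $\mathbb{RP}^2$. More generally, for every rational $t \in (0,2)$ we realise the $t$-modified knot Floer homology of an arbitrary knot as the Floer homology of a closed $3$-manifold in a distinguished set of spin$^c$-structures. It follows that the Ozsv\'ath--Stipsicz--Szab\'o invariant $\Upsilon_K(t)$ is given by averaging Seiberg--Witten $\delta$-invariants, and that $t$-modified knot Floer homology is refined by Seiberg--Witten Floer spectra.
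\end{abstract}

\maketitle

\section{Introduction}

A Seifert rational homology $3$-sphere over $\mathbb{RP}^2$ is an $L$-space \cite{bgw}, and Baraglia--Hekmati \cite{bh} computed its $\delta$-invariants from eta invariants of Dirac operators. For half of the spin$^c$-structures they obtain a $\delta$-invariant of a connected sum of lens spaces. For the other half they obtain the mean of two such invariants, plus one eighth of the degree, plus a term $\pm 1/4$ coming from a pin$^c$ eta invariant.

We show that this shape of answer is caused by the Klein bottle lying over a one-sided curve in the base. It persists, for the whole of Floer homology, in every rational homology sphere containing a Klein bottle, although such a manifold usually has a hyperbolic piece and is usually not an $L$-space. The mean of two $\delta$-invariants turns out to be a value of the Upsilon invariant of \cite{oss1}. Replacing the neighbourhood of the Klein bottle by other Seifert pieces, we obtain $\Upsilon(t)$ for every rational $t$. This gives a definition of $\Upsilon$ in Seiberg--Witten theory.

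All Floer groups have coefficients in $\F = \Z_2$. We grade $HF^-$ so that $HF^-(S^3) = \F[U]$ is generated in degree $0$. The top degree of a non-torsion element of $HF^-(Y,\fs)$ is then $d(Y,\fs) = 2\delta(Y,\fs)$. We write $[k]$ for raising degrees by $k$, $\{x\}$ for the fractional part of $x$ and $\cS(Y)$ for the set of spin$^c$-structures on $Y$.

Let $K$ be an oriented knot in a rational homology sphere $P$. For $\fu \in \cS(P)$, the Alexander gradings of $K$ in $\fu$ lie in a coset $\cA_\fu \subset \Q$ of $\Z$. For $\tau = q/n \in (0,1)$ in lowest terms, let $HFK_\tau(K,\fu)$ be the $t$-modified knot Floer homology at $t = 2\tau$. It is a graded $\F[U^{1/n}]$-module, and $\Upsilon_{K,\fu}(2\tau)$ is the top degree of a non-torsion element (see Section \ref{sec:conv}). For $\tau = 1/2$ this is the unoriented knot Floer homology of \cite{oss2}, and we set $\upsilon(K,\fu) = \Upsilon_{K,\fu}(1)$.

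Suppose that a rational homology sphere $Y$ contains a Klein bottle. Then $Y = M \cup N$, where $N$ is the twisted $I$-bundle over the Klein bottle. Filling $M$ along the rational longitude of $N$ gives a rational homology sphere $P$, and we let $K \subset P$ be the core of the filling. The fibre of the Seifert fibration of $N$ over $D^2(2,2)$ is a framing of $K$. Let $\ell \in \Q$ be its self-linking number.

\begin{theorem}\label{thm:klein}
The spin$^c$-structures on $Y$ can be labelled $\fs_{(c,\fu,\beta)}$, with $c \in \{0,1\}$, $\fu \in \cS(P)$ and $\beta \in \cA_\fu/2\Z$, so that there are the following isomorphisms of graded $\F[U]$-modules.
\begin{itemize}
\item[(1)] For $c=0$ we have $HF^-(Y,\fs_{(0,\fu,\beta)}) \cong HF^-(P,\fu)$. In particular, $\delta(Y,\fs_{(0,\fu,\beta)}) = \delta(P,\fu)$.
\item[(2)] For $c=1$ we have
\[
HF^-(Y,\fs_{(1,\fu,\beta)}) \oplus HF^-(Y,\fs_{(1,\fu,\beta+1)}) \cong HFK_{1/2}(K,\fu)\left[ \frac{\ell+2}{4} \right].
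\]
Moreover $\nu = d(P,\fu) - \upsilon(K,\fu) - \beta$ is an integer modulo $2$, and
\[
\delta(Y,\fs_{(1,\fu,\beta)}) = \frac{\ell}{8} + \frac{1}{2}\upsilon(K,\fu) - \frac{(-1)^{\nu}}{4}.
\]
\end{itemize}
\end{theorem}

To state the next result, fix coprime integers $0<q<n$. Let $N_{n,q}$ be the Seifert manifold over the disc with two singular fibres, of invariants $q/n$ and $-q/n$. Thus $N_{2,1} = N$. Given any knot $K \subset P$ and any framing $\lambda$, of self-linking number $\ell$, let $Y_{n,q}(K,\lambda)$ be the union of the exterior of $K$ with $N_{n,q}$, in which the meridian of $K$ is glued to the rational longitude and $\lambda$ is glued to the fibre. Signs are fixed in Section \ref{sec:narrow}. This is a rational homology sphere with $n^2|H_1(P;\Z)|$ spin$^c$-structures.

\begin{theorem}\label{thm:upsilon}
Let $Y = Y_{n,q}(K,\lambda)$ and $\tau = q/n$. The spin$^c$-structures on $Y$ can be labelled $\fs_{(c,\fu,\beta)}$, where $c \in \Z_n$ records the restriction to $N_{n,q}$, $\fu \in \cS(P)$ and $\beta \in \cA_\fu/n\Z$, so that as graded $\F[U]$-modules
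\[
\bigoplus_\beta HF^-(Y,\fs_{(1,\fu,\beta)}) \cong HFK_\tau(K,\fu)[\sigma], \qquad \sigma = \tau(1-\tau)\ell + \frac{n-1}{n}.
\]
Writing $\Upsilon = \Upsilon_{K,\fu}(2\tau)$, we have
\[
d(Y,\fs_{(1,\fu,\beta)}) = \Upsilon + \tau(1-\tau)\ell - \frac{n-1}{n} + 2\left\{ \frac{d(P,\fu) - \Upsilon}{2} - \tau\beta \right\}.
\]
\end{theorem}

The remaining spin$^c$-structures are treated in Theorem \ref{thm:main}. For each of them, $CF^-(Y,\fs)$ is modelled by the knot Floer complex of $K$, with the same generators and discs but with new degrees and new powers of $U$.

Since $Y$ is a closed rational homology sphere, it has Seiberg--Witten Floer spectra $SWF(Y,\fs)$ \cite{man1}. This leads to our last main result, in which $CFK_\tau$ is the complex computing $HFK_\tau$.

\begin{theorem}\label{thm:sw}
In the setting of Theorem \ref{thm:upsilon},
\[
\Upsilon_{K,\fu}\left( \frac{2q}{n} \right) = \frac{2}{n} \sum_\beta \delta(Y,\fs_{(1,\fu,\beta)}) - \frac{q(n-q)}{n^2}\,\ell
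\]
and
\[
\bigoplus_\beta \widetilde{H}^{S^1}_*( SWF(Y,\fs_{(1,\fu,\beta)}) ) \cong H_*\left( \frac{U^{-1} CFK_\tau(K,\fu)}{U \cdot CFK_\tau(K,\fu)} \right)[\sigma].
\]
For knots in $S^3$ with the Seifert framing, the local equivalence classes of these $n$ spectra are concordance invariants.
\end{theorem}

As $\Upsilon$ is continuous, the first formula determines it on all of $[0,2]$.

\begin{example}\label{ex:seifert}
Let $P = \#_i S^3_{a_i/b_i}(\text{unknot})$ and let $K$ be the connected sum of the meridians of these unknots, with framing $b$ in the surgery diagram. Then $Y_{2,1}(K,\lambda)$ is the Seifert manifold over $\mathbb{RP}^2$ of degree $\ell = b - \sum_i b_i/a_i$. The knot Floer complex has one generator in each $\fu$, so $\upsilon(K,\fu) = \delta(P,\fu) + \delta(P,\fu^+)$, where $\fu^+$ differs from $\fu$ by the class of $K$. Theorem \ref{thm:klein} gives the values
\[
\delta(P,\fu) \text{ (twice)}, \qquad \frac{\ell}{8} + \frac{1}{2}\left( \delta(P,\fu) + \delta(P,\fu^+) \right) \pm \frac{1}{4},
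\]
which are those of \cite[Theorems 1.2 and 1.3]{bh}.
\end{example}

\begin{example}
Let $K \subset S^3$ be alternating, with signature $\varsigma$ and determinant $D$. Then $CFK_{1/2}(K)$ has a model with $D$ generators, all of degree $\varsigma/2$, so its homology is $\F[U^{1/2}] \oplus \F^{(D-1)/2}$. Hence $Y_{2,1}(K,\lambda)$ has $d$-invariants $0$, $0$ and $\varsigma/2 + (\ell \pm 2)/4$. Its reduced Floer homology has dimension $(D-1)/2$ and lies in degree $\varsigma/2 + (\ell+2)/4$.

For the right-handed trefoil and $\ell = 6$, the manifold bounds the star-shaped plumbing with central weight $-2$ and legs $-2,-2,-2,-3$. We get $d = 0,0,0,1$ and one reduced generator in degree $1$, in agreement with lattice homology.
\end{example}

\begin{remark}
The rank of $\widehat{HF}(Y)$ can be found by bordered Floer homology, and it was known not to depend on $\lambda$ \cite{bgw,hrw}. Zemke \cite{zem1,zem2} gives a general algebraic model for $HF^-$ of a union along a torus. The bounds of \cite{nw,lrs} constrain differences of $d$-invariants in the presence of a one-sided surface. What is new here is the closed form for the graded module and its identification with $t$-modified knot Floer homology.

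Kronheimer--Mrowka \cite{km} defined instanton invariants with formal properties like those of $\Upsilon$, and Manolescu--Sarkar \cite{ms} constructed a knot Floer homotopy type from grid diagrams. We make no comparison with either. We also determine only the mod $2$ homology of the spectra in Theorem \ref{thm:sw}, and not their homotopy types.
\end{remark}

\subsection{Outline of the proof of the main results}

Suppose $\ell \neq 0$. Let $P'$ be the result of $\lambda$-surgery on $K$ and let $K' \subset P'$ be the dual knot. Then $P$ is a surgery on $K'$, while $Y$ is a surgery on $K' \# J$, where $J$ is a Floer simple knot with exterior $N_{n,q}$. So both manifolds are computed by mapping cones built from the complex of $K'$. The effect of $J$ is to lower the Alexander threshold by $1$ in a periodic set of terms of the cone.

Hedden--Levine \cite{hl} put a second filtration on the cone for $P$ which turns it into the knot Floer complex of $K$. Our main observation is that the cone for $Y$ is the part of this bifiltered complex lying under a periodic staircase. That part is a filtered homotopy invariant, so $K'$ and its flip maps drop out of the answer. When $c=1$ the staircase is the integer part of a straight line, and this produces $t$-modified knot Floer homology. The case $\ell = 0$ is reduced to $\ell = 1$ by changing the filling of $N_{n,q}$.

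\subsection{Structure of the paper}

Section \ref{sec:cfk} fixes conventions and states the surgery formulas that we quote. Section \ref{sec:narrow} studies the knots $J$. In Section \ref{sec:floer} we compute $CF^-(Y,\fs)$ for all $\fs$. Theorems \ref{thm:klein} and \ref{thm:upsilon} are deduced in Section \ref{sec:delta} and Theorem \ref{thm:sw} in Section \ref{sec:swf}.

\section{Knot Floer complexes and the surgery formula}\label{sec:cfk}

\subsection{Conventions}\label{sec:conv}

Take a Heegaard diagram for $K \subset P$ with basepoints $w,z$. A generator $x$ has a spin$^c$-structure and an absolute grading with respect to each basepoint. If $\fs_w(x) = \fu$, then $\fs_z(x)$ depends only on $\fu$. We call it $\fu^+$; it differs from $\fu$ by the Poincar\'e dual of $K$. The Alexander grading is
\[
A(x) = \tfrac{1}{2}( \gr_w(x) - \gr_z(x) ).
\]
For a class $\psi$ of discs from $x$ to $y$ we have $A(x) - A(y) = n_z(\psi) - n_w(\psi)$. Thus the values of $A$ in $\fu$ lie in a coset $\cA_\fu$ of $\Z$. If $\ell$ is the self-linking number of any framing, then $\cA_{\fu^+} = \cA_\fu + \ell$. See \cite{os,hl}.

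The complex $CFK^\infty(K,\fu)$ is $CF^\infty(P,\fu)$, defined using $w$, with the element $U^{-i}x$ placed in bifiltration $(i,j)$, where $j = i + A(x)$.

For $\tau = q/n$, let $CFK_\tau(K,\fu)$ be the free $\F[U^{1/n}]$-module on the generators in $\fu$, with $x$ in degree $\gr_w(x) - 2\tau A(x)$ and
\[
\partial x = \sum_{y,\psi} \#\widehat{\mathcal{M}}(\psi) \, U^{(1-\tau)n_w(\psi) + \tau n_z(\psi)} y.
\]
The sum is over classes $\psi$ of index one from $x$ to $y$. Up to extension of scalars this is the complex of \cite{oss1}, with $t = 2\tau$ and $v^2 = U$. Its homology $HFK_\tau(K,\fu)$ modulo torsion is a copy of $\F[U^{1/n}]$, generated in degree $\Upsilon_{K,\fu}(2\tau)$.

\subsection{Staircase functions}

\begin{definition}
A function $\varphi \colon \cA_\fu \to \Q$ is a {\em staircase function} if $\varphi(\alpha) - \varphi(\alpha+1) \in \{0,2\}$ for all $\alpha$. Given such a function, let $C_\fu(\varphi)$ be the free $\F[U]$-module on the generators in $\fu$, with $x$ in degree $\gr_w(x) + \varphi(A(x))$ and
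\[
\partial x = \sum_{y,\psi} \#\widehat{\mathcal{M}}(\psi) \, U^{n_w(\psi) + ( \varphi(A(y)) - \varphi(A(x)) )/2} \, y.
\]
\end{definition}

The exponent is an integer lying between $n_w(\psi)$ and $n_z(\psi)$. Note that $C_\fu(0) = CF^-(P,\fu)$.

Write $\varphi = 2m + \kappa$, where $\kappa$ is a constant and $m$ is integer valued. Let $X$ be a graded complex over $\F[U,U^{-1}]$ with a basis carrying a bifiltration $(\cI,\cJ)$, where $\cI \in \Z$, $\cJ - \cI \in \cA_\fu$ and $U$ lowers both filtrations by $1$. Define $X(m)$ to be the $\F$-span of the basis elements, and their multiples by powers of $U$, for which
\[
\cI \le m( \cJ - \cI ).
\]
Subcomplexes of this kind appear in \cite{liv} for half-planes and in \cite{alf} for general regions.

\begin{lemma}\label{lem:stair}
$X(m)$ is a subcomplex over $\F[U]$. If $X$ is graded and bifiltered homotopy equivalent to $CFK^\infty(K,\fu)$, then $X(m)[\kappa] \simeq C_\fu(\varphi)$.
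\end{lemma}
\begin{proof}
The function $m(\alpha)$ is non-increasing and $m(\alpha) + \alpha$ is non-decreasing. Suppose that $\cI' \le \cI$, $\cJ' \le \cJ$ and $\cI \le m(\alpha)$, where $\alpha = \cJ - \cI$. Put $\alpha' = \cJ' - \cI'$. If $\alpha' \le \alpha$, then $\cI' \le m(\alpha) \le m(\alpha')$. If $\alpha' \ge \alpha$, then
\[
\cI' \le \cJ - \alpha' \le m(\alpha) + \alpha - \alpha' \le m(\alpha').
\]
So every bifiltered map preserves the subspaces in question. This applies to $\partial$, to $U$ and to the maps and homotopies in an equivalence. We may therefore take $X = CFK^\infty(K,\fu)$. Then $X(m)$ has the $\F[U]$-basis $U^{-m(A(x))}x$, and in this basis $X(m)[\kappa]$ is $C_\fu(\varphi)$.
\end{proof}

\subsection{The surgery formula}

Let $K'$ be a knot in a rational homology sphere $P'$, with meridian $\mu'$ and a framing $\lambda'$ of self-linking number $r \neq 0$. Let $P$ be the result of surgery and $K \subset P$ the dual knot. We orient $K$ so that it has meridian $\mu = \lambda'$ and framing $\lambda = -\mu'$. This framing has self-linking number $-1/r$.

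For $\fv \in \cS(P')$ and $s \in \cA_\fv$, exchanging the basepoints gives a {\em flip map}
\[
h_{\fv,s} \colon CFK^\infty(K',\fv) \to CFK^\infty(K',\fv^+).
\]
It has degree $-2s$, restricts to a homotopy equivalence from $\{ j \le s \}$ to $\{ i \le 0 \}$ and satisfies $h_{\fv,s+1} = U h_{\fv,s}$.

Let $\Z$ act on the pairs $(\fv,s)$ by $(\fv,s) \mapsto (\fv^+,s+r)$, and write $[\fv,s]$ for the orbit. Given an orbit $\{ (\fv_k,s_k) \}_{k \in \Z}$, set
\begin{equation}\label{equ:alpha}
\alpha_k = \frac{2s_k - r - 1}{2r}, \qquad \text{so that } \alpha_{k+1} = \alpha_k + 1.
\end{equation}
Let $\mathbb{A}_k$ and $\mathbb{B}_k$ be copies of $CFK^\infty(K',\fv_k)$. The degrees in $\mathbb{A}_k$ are raised by
\begin{equation}\label{equ:shift}
\frac{(2s_k - r)^2}{4r} + \frac{2 - 3\,\mathrm{sgn}(r)}{4},
\end{equation}
and those in $\mathbb{B}_k$ by one less. Define filtrations by
\begin{align*}
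\cI &= \max(i, \, j - s_k), & \cJ &= \max(i, \, j - s_k + 1) + \alpha_k && \text{on } \mathbb{A}_k, \\
\cI &= i, & \cJ &= i + \alpha_k && \text{on } \mathbb{B}_k.
\end{align*}
Equivalently, on $\mathbb{A}_k$ we have
\begin{equation}\label{equ:cases}
( \cI , \cJ - \cI ) = \begin{cases} (i, \, \alpha_k) & \text{if } i > j - s_k, \\ (j - s_k, \, \alpha_{k+1}) & \text{if } i \le j - s_k. \end{cases}
\end{equation}
Let $v \colon \mathbb{A}_k \to \mathbb{B}_k$ be the identity and let $h = h_{\fv_k,s_k} \colon \mathbb{A}_k \to \mathbb{B}_{k+1}$. Let $\mathbb{X}$ be the cone of $v+h \colon \bigoplus \mathbb{A}_k \to \bigoplus \mathbb{B}_k$. The first sum is over $a \le k \le b$. The second is over $a < k \le b$ if $r>0$, and over $a \le k \le b+1$ if $r<0$.

\begin{theorem}[Ozsv\'ath--Szab\'o \cite{os}, Hedden--Levine \cite{hl}]\label{thm:hl}
The orbits $[\fv,s]$ are in bijection with $\cS(P)$. The structures $[\fv,s]$ and $\fv$ agree on the knot exterior, and $[\fv,s]^+ = [\fv,s-1]$. For all $a \ll 0 \ll b$, the cone $\mathbb{X}$ of an orbit $\fu$ is graded and bifiltered homotopy equivalent to $CFK^\infty(K,\fu)$. In particular $\cA_\fu = \alpha_0 + \Z$, and the subcomplex $\{ \cI \le 0 \}$ is homotopy equivalent to $CF^-(P,\fu)$.
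\end{theorem}

A knot $J$ in a rational homology sphere $Q$ is {\em Floer simple} if $\widehat{HFK}(J)$ has dimension $|H_1(Q;\Z)|$. For each $\fz \in \cS(Q)$, the complex $CFK^\infty(J,\fz)$ then has a model with a single generator $y_\fz$, of degree $d(Q,\fz)$ and Alexander grading
\begin{equation}\label{equ:simple}
A(\fz) = \tfrac{1}{2}\left( d(Q,\fz) - d(Q,\fz^+) \right).
\end{equation}
Under connected sum, knot Floer complexes are tensored \cite{os}, and so are flip maps \cite{zem1,zem2}. We need the following case, which for the core of a lens space is the step by which \cite{os} derives the rational surgery formula.

\begin{theorem}[\cite{os,zem1,zem2}]\label{thm:kunneth}
Let $J$ be Floer simple. Up to graded homotopy equivalence, the complex $\{ \cI \le 0 \}$ for a surgery on $K' \# J$ may be formed using the complexes $CFK^\infty(K',\fv) \otimes y_\fz$, with degrees and Alexander gradings added, and the flip maps
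\[
h_{\fv \# \fz, \, s + A(\fz)}( x \otimes y_\fz ) = h_{\fv,s}(x) \otimes y_{\fz^+}.
\]
\end{theorem}

\section{Narrow knots and the manifolds $Y$}\label{sec:narrow}

\begin{definition}
A knot $J \subset Q$ is {\em narrow} if it is Floer simple, it has a framing $\lambda_J$ of self-linking number $0$, and $|A(\fz)| < 1$ for all $\fz \in \cS(Q)$.
\end{definition}

For a narrow knot we can write uniquely
\[
A(\fz) = \varepsilon(\fz) - \tau(\fz), \qquad \varepsilon(\fz) \in \{0,1\}, \quad 0 \le \tau(\fz) < 1.
\]
The framing $\lambda_J$ gives $\cA_{\fz^+} = \cA_\fz$, so $\tau$ is constant on each orbit of $\fz \mapsto \fz^+$. These orbits are the fibres of the restriction from $\cS(Q)$ to the spin$^c$-structures on the exterior of $J$.

Let $K \subset P$ have meridian $\mu$ and framing $\lambda$. We define $Y(K,\lambda;J)$ by gluing the exteriors of $K$ and $J$ so that
\begin{equation}\label{equ:glue}
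\mu = -\lambda_J, \qquad \lambda = -\mu_J.
\end{equation}

\subsection{The Seifert pieces}

Let $L$ be $-n/q$ surgery on the unknot and let $O \subset L$ be a meridian of that unknot. The framing that $O$ inherits from $S^3$ has self-linking number $q/n$. Let $J_{n,q} \subset L \# (-L)$ be the connected sum of $O$ and its mirror image. Its exterior is $N_{n,q}$, with the meridian as fibre. The sum of the two framings has self-linking number $0$, and surgery along it gives $S^1 \times S^2$. We set
\[
Y_{n,q}(K,\lambda) = Y(K,\lambda;J_{n,q}).
\]
For $k \in \Z_n$ and $0 \le c \le n-1$, put
\[
a_k = \left\{ \frac{kq}{n} \right\} - \frac{n-1}{2n}, \qquad g_c(k) = 2\sum_{i=0}^{c-1} a_{k+i}, \qquad \tau_c = \left\{ \frac{cq}{n} \right\}.
\]

\begin{lemma}\label{lem:lens}
The knot $J_{n,q}$ is narrow. The spin$^c$-structures on $Q = L \# (-L)$ can be labelled $\fz_{c,k}$ so that
\[
\fz_{c,k}^+ = \fz_{c,k+1}, \qquad d(Q,\fz_{c,k}) = g_c(k), \qquad \tau(\fz_{c,k}) = \tau_c.
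\]
\end{lemma}
\begin{proof}
The knot $O$ is the core of a Heegaard solid torus, so it has a genus one diagram with one generator in each spin$^c$-structure. Its meridian is $n$ times a generator $T$ of the first homology of its exterior, and the Euler characteristic of $\widehat{HFK}(O)$ is $1 + T + \cdots + T^{n-1}$ up to a unit. Its Alexander gradings are therefore spaced by $1/n$. They are symmetric about $0$, so they are the $n$ numbers $a_k$.

Let $\mathfrak{o}_k$ be the spin$^c$-structure with Alexander grading $a_k$, and put $d_k = d(L,\mathfrak{o}_k)$. The self-linking number is $q/n$, so $\mathfrak{o}_k^+ = \mathfrak{o}_{k+1}$. Equation (\ref{equ:simple}) then gives $d_k - d_{k+1} = 2a_k$.

Passing to the mirror image negates both gradings. Let $\fz_{c,k}$ be $\mathfrak{o}_k$ on $L$ and $\mathfrak{o}_{k+c}$ on $-L$. By the K\"unneth formula it carries one generator, of degree $d_k - d_{k+c} = g_c(k)$ and Alexander grading $a_k - a_{k+c}$. The latter lies in $(-1,1)$ and equals $-cq/n$ modulo $\Z$.
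\end{proof}

\subsection{Changing the filling}

The next lemma will be used when $\ell = 0$.

\begin{lemma}\label{lem:twist}
Let $J \subset Q$ be narrow, and let $J_1 \subset Q_1$ be the dual knot of the surgery along $\lambda_J + \mu_J$. Then $J_1$ is narrow, and
\[
Y(K,\lambda;J) = Y(K,\lambda+\mu;J_1).
\]
There is a bijection $\fz \mapsto \hat{\fz}$ from $\cS(Q)$ to $\cS(Q_1)$ which commutes with $\fz \mapsto \fz^+$, preserves the restriction to the exterior and satisfies
\[
A(\hat{\fz}) = A(\fz), \qquad d(Q_1,\hat{\fz}) = d(Q,\fz) - \tau(\fz)(1 - \tau(\fz)).
\]
\end{lemma}
\begin{proof}
The knot $J_1$ has meridian $\lambda_J + \mu_J$, and $\lambda_J$ is a framing of it with self-linking number $0$. The equality of manifolds follows from (\ref{equ:glue}).

Apply Theorem \ref{thm:hl} to $J$, with $r=1$. Write $\tau = \tau(\fz)$ and set $\hat{\fz} = [\fz,1-\tau]$. This is a bijection which preserves restrictions to the exterior, and
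\[
\hat{\fz}^{\,+} = [\fz,-\tau] = [\fz^+,1-\tau].
\]
Index the orbit $\hat{\fz}$ as $(\fz_k,s_k)$, with $s_k = k - \tau$ and $\fz_1 = \fz$. Then $\alpha_k = k-1-\tau$. Each of $\mathbb{A}_k$, $\mathbb{B}_k$ has rank one, and on $\mathbb{A}_k$ we have $j - s_k - i = \varepsilon(\fz_k) - k$. Put $p = \varepsilon(\fz_1)$. Since $\varepsilon$ takes values in $\{0,1\}$, we have $\varepsilon(\fz_k) - k \ge 0$ exactly when $k \le p$.

By (\ref{equ:cases}), $h \colon \mathbb{A}_k \to \mathbb{B}_{k+1}$ is a bifiltered isomorphism for $k \le p$, and $v \colon \mathbb{A}_k \to \mathbb{B}_k$ is one for $k > p$. Cancelling from the two ends of the cone leaves only $\mathbb{A}_p$. Hence $J_1$ is Floer simple and $A(\hat{\fz}) = \alpha_{p+1} = p - \tau = A(\fz)$.

Both $\mathbb{A}_p$ and $\mathbb{A}_{p+1}$ map to $\mathbb{B}_{p+1}$ by bifiltered isomorphisms, so their elements with $\cI = 0$ have the same degree. By (\ref{equ:shift}) this degree is
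\[
d(Q_1,\hat{\fz}) = d(Q,\fz_{p+1}) + s_{p+1}( s_{p+1} - 1 ).
\]
If $p=0$, this is $d(Q,\fz) - \tau(1-\tau)$. If $p=1$, then $d(Q,\fz_2) = d(Q,\fz) - 2(1-\tau)$ by (\ref{equ:simple}) and $s_2(s_2-1) = (2-\tau)(1-\tau)$, which gives the same value.
\end{proof}

\section{The Floer homology of $Y$}\label{sec:floer}

\begin{theorem}\label{thm:main}
Let $J \subset Q$ be narrow, let $K$ be a knot in a rational homology sphere $P$, and let $\lambda$ be a framing of self-linking number $\ell$. The spin$^c$-structures on $Y = Y(K,\lambda;J)$ are in bijection with the pairs $(\fu,\zeta)$, where $\fu \in \cS(P)$ and $\zeta \colon \cA_\fu \to \cS(Q)$ satisfies $\zeta(\alpha+1) = \zeta(\alpha)^+$. The structure $\fs_{(\fu,\zeta)}$ agrees with the values of $\zeta$ on the exterior of $J$. There is a graded homotopy equivalence over $\F[U]$
\[
CF^-(Y,\fs_{(\fu,\zeta)}) \simeq C_\fu(\varphi), \qquad \varphi(\alpha) = d(Q,\zeta(\alpha)) - 2\tau\alpha + \tau(1-\tau)\ell,
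\]
where $\tau = \tau(\zeta(\alpha))$.
\end{theorem}
\begin{proof}
By (\ref{equ:simple}) we have $\varphi(\alpha) - \varphi(\alpha+1) = 2\varepsilon(\zeta(\alpha))$, so $\varphi$ is a staircase function. Write $\varphi = 2m + \kappa$ as before.

Suppose first that $\ell \neq 0$. Let $P'$ be the rational homology sphere obtained by $\lambda$-surgery on $K$. Let $K'$ be the dual knot, with meridian $\mu' = -\lambda$ and framing $\lambda' = \mu$, whose self-linking number is $r = -1/\ell$. Theorem \ref{thm:hl} applies to $K'$ and computes the complex of $K$.

The exterior of $K' \# J$ is the union of the exteriors of $K'$ and $J$ along a meridional annulus. Filling it along $\lambda' + \lambda_J$ glues the two complementary annuli, so the two boundary tori are identified by $\mu' = \mu_J$ and $\lambda' = -\lambda_J$. This is (\ref{equ:glue}). Hence $Y$ is a surgery on $K' \# J$, along a framing which again has self-linking number $r$.

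We begin by matching the spin$^c$-structures. By Theorem \ref{thm:hl}, $\cS(Y)$ is the set of orbits of pairs $(\fv \# \fz, s')$ with $s' \in \cA_\fv + A(\fz)$. Put $s = s' + \tau(\fz) \in \cA_\fv$. An orbit then consists of an orbit $\fu = \{ (\fv_k,s_k) \}$ for $K'$, together with a sequence $\fz_k$ such that $\fz_{k+1} = \fz_k^+$. Since $k \mapsto \alpha_k$ is a bijection from $\Z$ to $\cA_\fu$, the sequence is the same thing as the function $\zeta(\alpha_k) = \fz_k$. This gives the bijection. The statement about restrictions follows from Theorem \ref{thm:hl}.

Fix $(\fu,\zeta)$. Let $\mathbb{X}$ be the cone of $\fu$ for $K'$. Let $\mathbb{X}'$, with terms $\mathbb{A}'_k$ and $\mathbb{B}'_k$, be the cone of $(\fu,\zeta)$ for $K' \# J$, formed as in Theorem \ref{thm:kunneth}. We use the same $a \ll 0 \ll b$ for both. Write $m_k = m(\alpha_k)$ and $\varepsilon_k = \varepsilon(\fz_k)$, so that
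\[
m_k - m_{k+1} = \varepsilon_k, \qquad s'_k = s_k - \tau = (s_k - \varepsilon_k) + A(\fz_k).
\]
Define an isomorphism of $\F[U,U^{-1}]$-modules
\[
\Theta \colon \mathbb{X} \to \mathbb{X}', \qquad \Theta(x) = U^{m_k} x \otimes y_{\fz_k} \quad \text{for } x \in \mathbb{A}_k \text{ or } x \in \mathbb{B}_k.
\]

We claim that $\Theta$ is a chain map. It clearly commutes with $v$ and with the internal differentials. For $x \in \mathbb{A}_k$, Theorem \ref{thm:kunneth} gives
\[
h \Theta(x) = U^{m_k} h_{\fv_k, \, s_k - \varepsilon_k}(x) \otimes y_{\fz_{k+1}} = U^{m_{k+1}} h_{\fv_k,s_k}(x) \otimes y_{\fz_{k+1}} = \Theta h(x).
\]

Next we compute the degree of $\Theta$. By (\ref{equ:shift}), on both $\mathbb{A}_k$ and $\mathbb{B}_k$ it equals
\[
-2m_k + d(Q,\fz_k) + \frac{ (2s_k - 2\tau - r)^2 - (2s_k - r)^2 }{4r}.
\]
By (\ref{equ:alpha}) we have $(2s_k - r)/r = 2\alpha_k + 1/r$. So the last term is
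\[
-\tau\left( 2\alpha_k + \frac{1}{r} \right) + \frac{\tau^2}{r} = -2\tau\alpha_k + \tau(1-\tau)\ell.
\]
The degree is therefore $\varphi(\alpha_k) - 2m_k = \kappa$, for every $k$.

Lastly we show that $\Theta$ takes $\mathbb{X}(m)$ onto the subcomplex $\{ \cI \le 0 \}$ of $\mathbb{X}'$. We have $\mathbb{X}(m) \cap \mathbb{B}_k = \{ i \le m_k \}$, and its image is $\{ i \le 0 \} \subset \mathbb{B}'_k$. By (\ref{equ:cases}), a basis element of $\mathbb{A}_k$ lies in $\mathbb{X}(m)$ if and only if
\[
j - s_k < i \le m_k \qquad \text{or} \qquad i \le j - s_k \le m_{k+1}.
\]
Because $j - s_k$ is an integer and $m_k - 1 \le m_{k+1} \le m_k$, this is equivalent to
\[
i \le m_k \quad \text{and} \quad j - s_k \le m_{k+1}.
\]
Multiplying by $U^{m_k}$ changes these conditions to $i \le 0$ and $j \le s_k - \varepsilon_k$. Tensoring with $y_{\fz_k}$ adds $A(\fz_k)$ to $j$, and we obtain $\{ i \le 0, \, j \le s'_k \}$. This is the part of $\mathbb{A}'_k$ with $\cI \le 0$.

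Combining these facts with Theorem \ref{thm:hl} and Lemma \ref{lem:stair}, we get
\[
CF^-(Y,\fs_{(\fu,\zeta)}) \simeq \mathbb{X}'\{ \cI \le 0 \} \cong \mathbb{X}(m)[\kappa] \simeq C_\fu(\varphi).
\]

Now suppose $\ell = 0$. By Lemma \ref{lem:twist}, $Y = Y(K,\lambda+\mu;J_1)$, and the case already proved applies since $\lambda + \mu$ has self-linking number $1$. Replacing $\zeta$ by $\hat{\zeta}$ matches the labels and does not change $\tau$. The first term of $\varphi$ decreases by $\tau(1-\tau)$ and the last term increases by the same amount. So $\varphi$ is unchanged.
\end{proof}

For $J = J_{n,q}$, Lemma \ref{lem:lens} shows that each $\zeta$ has the form $\zeta(\alpha) = \fz_{c,\alpha-\beta}$ for a unique $c$ and a unique $\beta \in \cA_\fu/n\Z$. We denote the resulting spin$^c$-structure by $\fs_{(c,\fu,\beta)}$. Then
\begin{equation}\label{equ:all}
\begin{aligned}
& CF^-( Y_{n,q}(K,\lambda), \fs_{(c,\fu,\beta)} ) \simeq C_\fu(\varphi_{c,\beta}), \\
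& \varphi_{c,\beta}(\alpha) = g_c(\alpha - \beta) - 2\tau_c\alpha + \tau_c(1-\tau_c)\ell.
\end{aligned}
\end{equation}

\section{Computing the delta invariants of $Y$}\label{sec:delta}

\begin{proof}[Proof of Theorem \ref{thm:upsilon}]
For $c=1$ we have $\tau_c = \tau$ and
\[
\varphi_{1,\beta}(\alpha) = 2\{ \tau(\alpha - \beta) \} - \frac{n-1}{n} - 2\tau\alpha + \tau(1-\tau)\ell.
\]
For a generator $x$ in $\fu$, set
\[
e_\beta(x) = \frac{n-1}{n} - \{ \tau( A(x) - \beta ) \}, \qquad x_\beta = U^{e_\beta(x)} x \in CFK_\tau(K,\fu).
\]
As $\beta$ varies, $e_\beta(x)$ takes each of the values $0, 1/n, \dots, (n-1)/n$ once, because $q$ is prime to $n$. So the elements $x_\beta$ form an $\F[U]$-basis of $CFK_\tau(K,\fu)$. The degree of $x_\beta$ is
\[
\gr_w(x) - 2\tau A(x) - 2e_\beta(x) = \gr_w(x) + \varphi_{1,\beta}(A(x)) - \sigma.
\]
A disc in a class $\psi$ from $x$ to $y$ contributes $U^E y_\beta$ to $\partial x_\beta$, where
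\begin{align*}
E &= n_w(\psi) + \tau( A(x) - A(y) ) + e_\beta(x) - e_\beta(y) \\
&= n_w(\psi) + \tfrac{1}{2}\left( \varphi_{1,\beta}(A(y)) - \varphi_{1,\beta}(A(x)) \right).
\end{align*}
Hence there is an isomorphism of graded complexes over $\F[U]$
\begin{equation}\label{equ:split}
CFK_\tau(K,\fu)[\sigma] \cong \bigoplus_\beta C_\fu(\varphi_{1,\beta}).
\end{equation}
Together with (\ref{equ:all}), this proves the first assertion.

Modulo torsion, $HFK_\tau(K,\fu)$ is a free $\F[U]$-module with generators in degrees $\Upsilon - 2k/n$, for $0 \le k \le n-1$. Therefore
\begin{equation}\label{equ:theta}
d(Y,\fs_{(1,\fu,\beta)}) = \Upsilon + \tau(1-\tau)\ell - \frac{n-1}{n} + 2\theta_\beta,
\end{equation}
where the numbers $\theta_\beta$ are $0, 1/n, \dots, (n-1)/n$ in some order.

To find the order, invert $U$. The complex $C_\fu(\varphi_{1,\beta})$ becomes $CF^\infty(P,\fu)[\kappa]$, with $\kappa = \varphi_{1,\beta}(\beta)$ modulo $2$. Thus
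\[
d(Y,\fs_{(1,\fu,\beta)}) = d(P,\fu) - \frac{n-1}{n} - 2\tau\beta + \tau(1-\tau)\ell \pmod{2}.
\]
Comparing with (\ref{equ:theta}) gives $\theta_\beta = \{ ( d(P,\fu) - \Upsilon )/2 - \tau\beta \}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:klein}]
Since $Y$ is orientable, a regular neighbourhood $N$ of the Klein bottle is diffeomorphic to $N_{2,1}$. Orientations may be matched, as $N_{2,1}$ has an orientation reversing diffeomorphism. Since $b_1(Y) = 0$, the complement $M$ is a rational homology solid torus whose rational longitude differs from that of $N$. So $P$ is a rational homology sphere, and $Y = Y_{2,1}(K,\lambda)$ when $K$ is oriented according to (\ref{equ:glue}).

For $c=0$ we have $\varphi_{0,\beta} = 0$, so part (1) follows from (\ref{equ:all}). Part (2) is Theorem \ref{thm:upsilon} with $n=2$. Indeed $\sigma = (\ell+2)/4$, and $\theta_\beta = \{ \nu/2 \}$ lies in $\{0,1/2\}$, so $\nu$ is an integer and $2\theta_\beta - 1/2 = -(-1)^\nu/2$.
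\end{proof}

\section{Seiberg--Witten Floer spectra and Upsilon}\label{sec:swf}

For a rational homology sphere there is an isomorphism of graded $\F[U]$-modules
\begin{equation}\label{equ:hmhf}
\widetilde{H}^{S^1}_*( SWF(Y,\fs) ) \cong HF^+(Y,\fs).
\end{equation}
It combines \cite{lm} with the equivalence of monopole and Heegaard Floer homology \cite{klt,tau,cgh} and the comparison of absolute gradings \cite{cg,ram}. This is the source of the equality $\delta = d/2$.

\begin{proof}[Proof of Theorem \ref{thm:sw}]
The mean of the numbers $2\theta_\beta$ in (\ref{equ:theta}) is $(n-1)/n$. Averaging (\ref{equ:theta}) over $\beta$ therefore gives the formula for $\Upsilon$. With our grading convention, $CF^+$ is the quotient of $U^{-1}CF^-$ by $U \cdot CF^-$, where $U^{-1}$ denotes localisation. So the second formula follows from (\ref{equ:all}), (\ref{equ:split}) and (\ref{equ:hmhf}).

Given a concordance between knots in $S^3$, glue $[0,1] \times N_{n,q}$ to its exterior. The result is an integral homology cobordism between the two manifolds $Y$. The bijection of spin$^c$-structures that it induces preserves the restriction to $N_{n,q}$, and hence preserves the condition $c=1$. The relative Bauer--Furuta invariants \cite{man1} of this cobordism and of its reverse are the required local maps.
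\end{proof}

When $n=2$ the spectra have an extra symmetry, through which they detect concordance information that $\Upsilon$ misses. We normalise the Rokhlin invariant as one eighth of the signature of a spin filling, modulo $2$.

\begin{proposition}
Let $K \subset S^3$ have the Seifert framing $\lambda$, and let $Y = Y_{2,1}(K,\lambda)$. The two spin$^c$-structures with $c=1$ come from spin structures, whose Rokhlin invariants are $\pm 1/4 + \mathrm{Arf}(K)$. Hence the $Pin(2)$-equivariant local equivalence classes of the two spectra determine $\mathrm{Arf}(K)$.
\end{proposition}
\begin{proof}
Since $N$ is spin and $H^2(N;\Z) = \Z_2$, conjugation preserves $c$. The two structures with $c=1$ have different $\delta$-invariants, so each is self-conjugate and comes from a unique spin structure.

For the unknot, $Y$ is $Q = \mathbb{RP}^3 \# \mathbb{RP}^3$. The two spin structures have $\delta = \pm 1/4$, and so have Rokhlin invariants $\pm 1/4$. The trace of the zero surgery on $J_{2,1}$ is a cobordism of signature zero from $Q$ to $S^1 \times S^2$, so neither spin structure extends over it. Thus both restrict to the non-bounding spin structure on the curve $\mu = -\lambda_J$.

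For general $K$, the manifold $Y$ is obtained from $Q$ by replacing a solid torus with the exterior of $K$. This matches the spin structures of $Y$ and $Q$ without changing them on $N$. Gluing $[0,1] \times Q$ to $[0,1] \times S^3_0(K)$ along that solid torus gives a spin cobordism from $Q \sqcup S^3_0(K)$ to $Y$. Its second homology comes from the boundary, so its signature is zero. The induced spin structure on $S^3_0(K)$ is non-bounding on $\mu$, and therefore has Rokhlin invariant $\mathrm{Arf}(K)$. This proves the formula. Finally, the $Pin(2)$-equivariant local class determines Manolescu's invariant $\beta$, which lifts the Rokhlin invariant \cite{man2}.
\end{proof}

For example, these local classes distinguish the figure-eight knot from the unknot, although its Upsilon invariant vanishes identically.

\begin{thebibliography}{99}

\bibitem{alf} A. Alfieri, Upsilon-type concordance invariants, {\em Algebr. Geom. Topol.} {\bf 19} (2019).

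\bibitem{bh} D. Baraglia, P. Hekmati, Floer homotopy type and eta invariants of Seifert $3$-manifolds fibering over $\mathbb{RP}^2$, arXiv:2604.19195.

\bibitem{bgw} S. Boyer, C. McA. Gordon, L. Watson, On L-spaces and left-orderable fundamental groups, {\em Math. Ann.} {\bf 356} (2013).

\bibitem{cgh} V. Colin, P. Ghiggini, K. Honda, The equivalence of Heegaard Floer homology and embedded contact homology, I--III, {\em Publ. Math. IH\'ES} {\bf 139} (2024).

\bibitem{cg} D. Cristofaro-Gardiner, The absolute gradings on embedded contact homology and Seiberg--Witten Floer cohomology, {\em Algebr. Geom. Topol.} {\bf 13} (2013).

\bibitem{hrw} J. Hanselman, J. Rasmussen, L. Watson, Bordered Floer homology for manifolds with torus boundary via immersed curves, {\em J. Amer. Math. Soc.} {\bf 37} (2024).

\bibitem{hl} M. Hedden, A. S. Levine, A surgery formula for knot Floer homology, {\em Quantum Topol.} {\bf 15} (2024).

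\bibitem{km} P. B. Kronheimer, T. S. Mrowka, Instantons and some concordance invariants of knots, {\em J. Lond. Math. Soc.} {\bf 104} (2021).

\bibitem{klt} \c{C}. Kutluhan, Y.-J. Lee, C. H. Taubes, HF=HM, I--V, {\em Geom. Topol.} {\bf 24} (2020).

\bibitem{lrs} A. S. Levine, D. Ruberman, S. Strle, Nonorientable surfaces in homology cobordisms, {\em Geom. Topol.} {\bf 19} (2015).

\bibitem{lm} T. Lidman, C. Manolescu, The equivalence of two Seiberg--Witten Floer homologies, {\em Ast\'erisque} {\bf 399} (2018).

\bibitem{liv} C. Livingston, Notes on the knot concordance invariant Upsilon, {\em Algebr. Geom. Topol.} {\bf 17} (2017).

\bibitem{man1} C. Manolescu, Seiberg--Witten--Floer stable homotopy type of three-manifolds with $b_1 = 0$, {\em Geom. Topol.} {\bf 7} (2003).

\bibitem{man2} C. Manolescu, Pin(2)-equivariant Seiberg--Witten Floer homology and the triangulation conjecture, {\em J. Amer. Math. Soc.} {\bf 29} (2016).

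\bibitem{ms} C. Manolescu, S. Sarkar, A knot Floer stable homotopy type, arXiv:2108.13566.

\bibitem{nw} Y. Ni, Z. Wu, Correction terms, $\mathbb{Z}_2$-Thurston norm, and triangulations, {\em Topology Appl.} {\bf 194} (2015).

\bibitem{oss1} P. Ozsv\'ath, A. Stipsicz, Z. Szab\'o, Concordance homomorphisms from knot Floer homology, {\em Adv. Math.} {\bf 315} (2017).

\bibitem{oss2} P. Ozsv\'ath, A. Stipsicz, Z. Szab\'o, Unoriented knot Floer homology and the unoriented four-ball genus, {\em Int. Math. Res. Not.} (2017).

\bibitem{os} P. Ozsv\'ath, Z. Szab\'o, Knot Floer homology and rational surgeries, {\em Algebr. Geom. Topol.} {\bf 11} (2011).

\bibitem{ram} V. G. B. Ramos, Absolute gradings on ECH and Heegaard Floer homology, {\em Quantum Topol.} {\bf 9} (2018).

\bibitem{tau} C. H. Taubes, Embedded contact homology and Seiberg--Witten Floer cohomology, I--V, {\em Geom. Topol.} {\bf 14} (2010).

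\bibitem{zem1} I. Zemke, Bordered manifolds with torus boundary and the link surgery formula, arXiv:2109.11520.

\bibitem{zem2} I. Zemke, A general Heegaard Floer surgery formula, arXiv:2308.15658.

\end{thebibliography}

\end{document}
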